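\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Diff}{\mathrm{Diff}_c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{examples}[theo]{Examples}

\title{Asymptotic foliations of saddle tori in the three-sphere.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pairs of foliations of a closed surface that are the asymptotic foliations of an immersion into $S^3$ with negative extrinsic curvature. Every transverse pair occurs, in every regular homotopy class, and the same is true in any spherical space form. In particular every Lorentzian torus is conformal to a second fundamental form. It follows that the space of immersed hyperbolic surfaces of $\R P^3$ regularly homotopic to the hyperboloid has infinitely many components.
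\end{abstract}

\section{Introduction}

A closed surface of $\R^3$ always has a point of positive curvature. This is no longer true of the extrinsic curvature in $S^3$, as the Clifford torus shows. We say that an immersion of a surface is \emph{saddle} if its extrinsic curvature is everywhere negative (in projective geometry one says \emph{hyperbolic}). Its second fundamental form is then Lorentzian, and the lightlike directions of this form are the asymptotic directions. In an oriented $3$-manifold the two asymptotic directions have geodesic torsions of opposite signs. They therefore define two transverse foliations, the \emph{asymptotic foliations}, and a closed saddle surface is a torus or a Klein bottle. The purpose of this article is to decide which pairs of foliations are obtained in this way. All objects are $C^\infty$.

The classical examples give very special pairs. On a flat torus of $S^3$ all the asymptotic lines are closed (Y.\,Kitagawa \cite{Kit}). On a minimal torus they form linear foliations, because the Hopf differential is holomorphic (see \cite{Law}). The closest earlier result is due to R.\,Garcia and J.\,Sotomayor \cite{GS}, who perturbed the Clifford torus so as to make all its asymptotic lines dense. We know of no earlier closed example with a Reeb component. For surfaces with boundary in $\R^3$, M.\,Ghomi and M.\,Kossowski \cite{GK} prescribe the homotopy class of the principal directions. Their method, holonomic approximation, does not apply to closed surfaces and does not prescribe the leaves. In fact closed asymptotic lines in $\R^3$ obey subtle restrictions, see \cite{GR}. We prove that in the sphere there is no restriction at all on the foliations.

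\begin{theo}\label{main}
Let $\Sigma$ be a closed surface with two transverse foliations $\cH$ and $\cV$. Let $M$ be $S^3$, or its quotient by a finite group of isometries acting freely. Every immersion of $\Sigma$ into $M$ is regularly homotopic to a saddle immersion whose asymptotic foliations are exactly $\cH$ and $\cV$.
\end{theo}

The foliations need not be orientable. Since the conformal class of a Lorentzian torus is determined, up to sign, by its two lightlike foliations, we obtain the following.

\begin{cor}\label{corlor}
Every Lorentzian metric on the torus is conformal to the second fundamental form of an immersion into $S^3$.
\end{cor}

Closed saddle surfaces of $\R P^3$ were studied by V.\,I.\,Arnold \cite{Arn}, whose conjectures predict that the embedded ones resemble the hyperboloid, see \cite{KN}. One may ask whether every saddle surface can be deformed to the hyperboloid through saddle surfaces. For immersions the answer is negative, even when there is no topological obstruction.

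\begin{cor}\label{corcomp}
In each regular homotopy class of immersions of the torus into $S^3$ or $\R P^3$, the saddle immersions form infinitely many path components. This remains true modulo reparametrization.
\end{cor}

We do not settle this question for embeddings. However, part of the flexibility survives in the embedded case.

\begin{theo}\label{embedded}
Let $\chi$ be an orientation preserving diffeomorphism of the circle. There is an embedded saddle torus in $\R P^3$, arbitrarily $C^0$-close to the hyperboloid, such that one asymptotic foliation has only closed leaves and the first return map of the other one to such a leaf is $\chi$.
\end{theo}

The proof has two main ingredients. In section \ref{sect_hol} we show that the holonomy of the asymptotic lines of a quadric can be changed arbitrarily by a local modification. This relies on the classical formulas of Lelieuvre and on explicit solutions of Moutard's equation (see \cite{BS} for both). In section \ref{sect_fill} we fill rectangles whose sides wind many times around the Clifford torus. The idea of gaining flexibility from many loops carried by a slowly moving frame comes from the theory of nondegenerate spherical curves, started by J.\,Little \cite{Lit}. Section \ref{sect_wall} cuts $\Sigma$ into rectangles, and the results are proved in section \ref{sect_res}.

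\section{Holonomy of saddle patches}\label{sect_hol}

We use homogeneous coordinates. To a map $X(s,t)$ with values in $\R^4\smallsetminus\{0\}$ we associate the quadratic form
$$h_X=\det(X,X_s,X_t,d^2X).$$
We say that $X$ is saddle if $h_X$ is nondegenerate and indefinite. This means that $X/|X|$ is a saddle immersion into $S^3$, whose asymptotic directions are the null directions of $h_X$. These notions are unchanged if $X$ is multiplied by a positive function or by an element of $\GL_4(\R)$. A surface $X$ of $\R^3$ is identified with $(1,X)$.

The Clifford torus is parametrized by
$$Q(a,b)=(\cos a\cos b,\ \sin a\cos b,\ \cos a\sin b,\ \sin a\sin b).$$
The matrix $\Theta(a,b)=(Q,Q_a,Q_b,Q_{ab})$ belongs to $\SO(4)$, and $\Theta(0,0)$ is the identity. We have $h_Q=2\,da\,db$. For $\sigma_1,\sigma_2\in\{\pm1\}$,
\begin{equation}\label{sym}
Q(\sigma_1a,\sigma_2b)=\mathrm{diag}(1,\sigma_1,\sigma_2,\sigma_1\sigma_2)\,Q(a,b).
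\end{equation}
Exchanging $a$ and $b$ also amounts to a linear map, so that every statement below has a counterpart in which the horizontal and vertical directions are exchanged.

Near the origin, $Q$ is a multiple of $(1,x,y,xy)$ with $x=\tan a$ and $y=\tan b$. The group $\GL_2^+(\R)\times\GL_2^+(\R)$, acting on $\R^2\otimes\R^2$, preserves this quadric and acts by homographies on $x$ and $y$. Hence the restriction of $Q$ to any rectangle with sides shorter than $\pi$ is projectively equivalent to the graph of $xy$ over $[-1,1]^2$.

For a compact interval $J$, we denote by $\Diff(J)$ the group of diffeomorphisms of $J$ that are the identity near its endpoints.

\begin{defi}
A \emph{patch} is a saddle map defined on a rectangle $\Pi=I\times J$ whose asymptotic directions are horizontal and vertical near $\partial\Pi$.
\end{defi}

The asymptotic directions of a patch form two orientable foliations of $\Pi$, one of which is horizontal near $\partial\Pi$. By the Poincar\'e--Bendixson theorem, each leaf of this foliation goes from the left side to the right side. This defines the \emph{horizontal holonomy} $\chi\in\Diff(J)$. The \emph{vertical holonomy} $\chi'\in\Diff(I)$ is defined in the same way.

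\begin{fact}\label{straight}
Let $X$ be a patch with trivial holonomies. There is a diffeomorphism $\psi$ of $\Pi$, equal to the identity near $\partial\Pi$, such that the asymptotic lines of $X\circ\psi$ are the coordinate lines.
\end{fact}

\begin{proof}
Let $\bar u$ and $\bar v$ be the first integrals of the two foliations that agree with the coordinates on the bottom side and on the left side respectively. The map $(\bar u,\bar v):\Pi\to\Pi$ is a local diffeomorphism and is the identity near $\partial\Pi$. It is thus a diffeomorphism, and we take its inverse.
\end{proof}

\begin{lem}\label{elem}
Let $\chi\in\Diff([\frac13,\frac23])$ be sufficiently $C^1$-close to the identity, with $\int(\chi-\id)=0$. There is a function $w$ with compact support in $]-1,1[^2$ such that the graph of $xy+w(x,y)$ over $[-1,1]^2$ is a patch with horizontal holonomy $\chi$ and trivial vertical holonomy.
\end{lem}

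\begin{proof}
We begin with a perturbation that does not depend on $\chi$. Let $E$ and $\kappa$ be odd functions with compact support in $]-1,1[\,\smallsetminus\{0\}$, such that $\kappa=1$ on $[\frac14,\frac34]$ and $E$ is nonzero and $C^2$-small. The graph of $xy+2E(x)\kappa(y)$ is a patch. This function is odd in each variable, so both asymptotic foliations are invariant under the reflections in the two axes. Both holonomies are therefore trivial.

Put $e=E'$ and $D=[-1,0]\times[\frac13,\frac23]$. As $e$ is small, a part of our graph is parametrized on $D$ by
$$X^0(u,v)=\big(u,\ v-e(u),\ u(v-e(u))+2E(u)\big).$$
We modify this part by means of Lelieuvre's formulas. Let $\nu:D\to\R^3$ be such that $\nu_{uv}$ is a multiple of $\nu$ and $\det(\nu,\nu_u,\nu_v)\neq0$. Then the equations
\begin{equation}\label{lel}
X_u=\nu\times\nu_u,\qquad X_v=-\nu\times\nu_v
\end{equation}
are compatible and define an immersion $X$ normal to $\nu$. It satisfies $\langle X_{uu},\nu\rangle=\langle X_{vv},\nu\rangle=0$ and $\langle X_{uv},\nu\rangle=-\det(\nu,\nu_u,\nu_v)$. So $X$ is saddle and its asymptotic lines are the coordinate lines. The map $X^0$ corresponds to
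$$\nu^0=A(u)+B(v),\qquad A=(e(u),u,0),\quad B=(v,0,-1),$$
for which the determinant is $1$.

Set $c=-\int_{-1}^0e'^2\neq0$ and
$$U=e',\qquad V=\frac{\chi-\id}{2c},\qquad \alpha(u)=\int_{-1}^uU'A,\qquad \beta(v)=\int_{1/3}^vV'B.$$
Integration by parts gives $\alpha=(c,0,0)$ near $u=0$. Since $\int V=0$, it also shows that $\beta$ vanishes near both ends of $[\frac13,\frac23]$. With $\tau=1-U(u)V(v)$, define
$$\nu=\Big(A+\frac{2V\alpha}{\tau}\Big)+\Big(B+\frac{2U\beta}{\tau}\Big).$$
The $v$-derivative of the first bracket is $2V'\alpha/\tau^2$, and its mixed derivative is
$$\frac{2U'V'}{\tau^2}\Big(A+\frac{2V\alpha}{\tau}\Big).$$
The second bracket is symmetric to the first. Hence $\nu_{uv}=2U'V'\tau^{-2}\nu$. Moreover $\nu$ is $C^1$-close to $\nu^0$, so \eqref{lel} defines a saddle map $X$.

Near the left, top and bottom sides of $D$ we have $\nu=\nu^0$, and we normalize $X$ so that $X=X^0$ there. Near the right side we have $\nu=(v+2cV,u,-1)=\nu^0(u,\chi(v))$, and therefore $X(u,v)=X^0(u,\chi(v))$.

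Let $\chi_u=\id+t(u)(\chi-\id)$, where $t$ goes from $0$ to $1$ and is constant near the ends of $[-1,0]$. The map $(u,v)\mapsto X(u,\chi_u^{-1}(v))$ is $C^1$-close to $X^0$ and equals $X^0$ near $\partial D$. Substituting it for $X^0$, we still have a graph. The vertical holonomy has not changed, and the horizontal holonomy has become $\chi$.
\end{proof}

\begin{prop}\label{holo}
Let $\Pi=I\times J$ be any rectangle and let $\chi\in\Diff(J)$. There is a patch on $\Pi$, equal to $Q$ near $\partial\Pi$, with horizontal holonomy $\chi$ and trivial vertical holonomy.
\end{prop}

\begin{proof}
Let $H$ be the set of those $\chi\in\Diff(J)$ for which the statement holds for every $I$. Putting two patches side by side shows that $H$ is stable under composition. The symmetry $a\mapsto-a$ of \eqref{sym} shows that it is stable under inversion. So $H$ is a group.

Let $b_0$ be an interior point of $J$. Identify projectively a short interval around $b_0$ with $[-1,1]$, sending $b_0$ to $\frac12$. Then $H$ contains the diffeomorphisms of Lemma \ref{elem}. Choose disjoint compact intervals $J_0,J_1,J_2$ in $]\frac13,\frac23[$, with $\frac12$ in the interior of $J_0$.

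Any $\chi\in\Diff(J_0)$ is a product of elements of $\Diff(J_0)$ that are $C^1$-close to the identity. Each factor can be multiplied by a small element of $\Diff(J_1)$ so as to satisfy the integral condition. Thus $\chi\theta_1\in H$ for some $\theta_1\in\Diff(J_1)$. Likewise, for any $\bar\chi\in\Diff(J_0)$ we have $\bar\chi\theta_2\in H$ for some $\theta_2\in\Diff(J_2)$. Therefore $H$ contains $[\chi\theta_1,\bar\chi\theta_2]=[\chi,\bar\chi]$.

The group of compactly supported $C^\infty$ diffeomorphisms of the line is perfect (Thurston \cite{Thu}, see also \cite{Ban}). So $\Diff(J_0)\subset H$. As $b_0$ is arbitrary, the fragmentation lemma \cite{Ban} gives $H=\Diff(J)$.
\end{proof}

\section{Fillings of rectangles}\label{sect_fill}

The patches of section \ref{sect_hol} turn the same number of times around the Clifford torus along opposite sides. We now change these numbers, without paying attention to the asymptotic lines.

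\begin{fact}\label{loop}
The loops $a\mapsto\Theta(a,0)$ and $b\mapsto\Theta(0,b)$, defined on $[0,2\pi]$, are contractible in $\SO(4)$.
\end{fact}

\begin{proof}
Each of them consists of two full rotations in orthogonal planes, and $\pi_1(\SO(4))=\Z/2\Z$.
\end{proof}

Fix a diffeomorphism $\mu:[0,2\pi]\to[0,4\pi]$ with $\mu(b)=b$ near $0$ and $\mu(b)=b+2\pi$ near $2\pi$.

\begin{lem}\label{double}
There exist an integer $m$ and a saddle map $Z$ on $[0,2\pi m]\times[0,2\pi]$, equal to $Q$ near the left, top and bottom sides and to $Q(a,\mu(b))$ near the right side.
\end{lem}

\begin{proof}
To a curve $(p,q):[0,2\pi]\to\R^4\times\R^4$ we associate the ruled surface $X(a,b)=\cos a\,p(b)+\sin a\,q(b)$. We have $X_{aa}=-X$ and
$$\det(X,X_a,X_b,X_{ab})=\det(p,q,p',q').$$
So $X$ is saddle as soon as
\begin{equation}\label{rel}
\det(p,q,p',q')>0.
\end{equation}

The differential relation \eqref{rel} is open. It is also ample. Indeed, for fixed independent $p$ and $q$, the set of admissible $(p',q')$ is linearly isomorphic to $\R^4\times\GL_2^+(\R)$, which is connected and whose convex hull is $\R^8$. We apply Gromov's h-principle for open ample relations, in its relative and parametric form \cite[Theorem 18.4.1]{EM}. Here it says that two solutions of \eqref{rel} that agree near the endpoints are homotopic through such solutions whenever their frames $(p,q,p',q')$ are homotopic in $\GL_4^+(\R)$ with fixed endpoints.

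By Fact \ref{loop}, this applies to the curves $(p_0,q_0)$ and $(p_1,q_1)$ that define $Q(a,b)$ and $Q(a,\mu(b))$. Let $(p_t,q_t)$ be such a homotopy, smooth and stationary for $t$ near $0$ and $1$. Put
$$Z(a,b)=\cos a\;p_{a/2\pi m}(b)+\sin a\;q_{a/2\pi m}(b).$$
At each point, the $2$-jet of $Z$ differs by $O(1/m)$ from that of the ruled surface obtained by freezing $t$. By compactness, $Z$ is saddle when $m$ is large.
\end{proof}

\begin{lem}\label{strip}
Let $a:I\to\R$ and $b_0,b_1:J\to\R$ have positive derivatives. Assume that $b_1-b_0$ is a constant multiple of $2\pi$ near each endpoint of $J$. For every large integer $N$, there is a saddle map on $I\times J$ equal to $Q(Na,Nb_0)$ near the left, top and bottom sides and to $Q(Na,Nb_1)$ near the right side.
\end{lem}

\begin{proof}
By \eqref{sym} the statement is symmetric in $b_0$ and $b_1$. So we may assume that $b_1=b_0$ near the lower endpoint of $J$ and $b_1=b_0+2\pi d$ near the upper one, with $d\geq0$.

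We proceed from left to right. Suppose that the map is currently $Q(Na,\theta)$, where $\theta'>0$, $\theta=Nb_0$ near the lower endpoint, and $\theta=Nb_0+2\pi k$ near the upper one, with $k\geq0$. At the start $k=0$.

The interval $\theta(J)$ contains $Nb_0(J)$. Its interior thus contains at least $\lambda N$ intervals $[2\pi j,2\pi(j+1)]$, for some $\lambda>0$ independent of $N$. In a column over which $Na$ runs through $m$ consecutive periods, we may replace $Q$ by a translate of $Z$ over any chosen set of these intervals. On the right of the column the map is again of the form $Q(Na,\theta)$, and $k$ has increased by the number of chosen intervals.

We reach $k=Nd$ after at most $d/\lambda+1$ columns. When $N$ is large there is room for them, since the length of $Na(I)$ tends to infinity. At this stage $\theta=Nb_1$ near both endpoints. We finish with $Q\big(Na(u),\theta+t(u)(Nb_1-\theta)\big)$, where $t$ goes from $0$ to $1$. This map is saddle because it is the composition of $Q$ with a local diffeomorphism.
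\end{proof}

\begin{prop}\label{fill}
Let $\Pi=[0,1]^2$, with coordinates $(u,v)$. Let $a$ and $b$ be maps from a neighborhood of $\partial\Pi$ to $\R/2\pi\Z$, such that $a_u>0$, $b_v>0$ and $a_v=b_u=0$. There is $\varepsilon>0$ such that, for every large integer $N$, some saddle map on $\Pi$ equals $Q(Na,Nb)$ on the collar of width $\varepsilon$.
\end{prop}

\begin{proof}
Choose a small $\varepsilon$ such that $a$ and $b$ are defined on the collar of width $3\varepsilon$. Let $a_0(u)$ and $a_1(u)$ be real lifts of $a$ along the bottom and top sides. Let $b_0(v)$ and $b_1(v)$ be real lifts of $b$ along the left and right sides. On $[0,3\varepsilon]\cup[1-3\varepsilon,1]$ we have $a_0\equiv a_1$ and $b_0\equiv b_1$ modulo $2\pi$.

On $[\varepsilon,2\varepsilon]\times[\varepsilon,1-\varepsilon]$ we use Lemma \ref{strip} to pass from $Q(Na_0,Nb_0)$ to $Q(Na_0,Nb_1)$. On $[2\varepsilon,1-\varepsilon]\times[\varepsilon,2\varepsilon]$ we use it in the vertical direction to pass from $Q(Na_0,Nb_1)$ to $Q(Na_1,Nb_1)$. On $[2\varepsilon,1-\varepsilon]^2$ we take $Q(Na_1,Nb_1)$. These three maps fit smoothly with each other and with the map given on the collar.
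\end{proof}

\section{The walls}\label{sect_wall}

Let $\Sigma$ be a closed connected surface with transverse foliations $\cH$ and $\cV$, whose leaves we call horizontal and vertical. A \emph{rectangle} of $\Sigma$ is an embedded copy of $[0,1]^2$ on which $\cH$ and $\cV$ are the two coordinate foliations.

\begin{defi}
A \emph{wall} is a finite union of compact horizontal and vertical arcs with the following properties.
\begin{enumerate}
\item Two arcs of the same type are disjoint.
\item Each endpoint of an arc is interior to an arc of the other type.
\item The closure of each component of the complement is a rectangle, called a \emph{brick}.
\end{enumerate}
The intersection points of the arcs are the \emph{vertices}. They cut the arcs into \emph{edges}.
\end{defi}

\begin{fact}
Walls exist.
\end{fact}

\begin{proof}
Cover $\Sigma$ by the interiors of finitely many rectangles. Take them so small that each one, together with all those that it meets, lies in a chart trivializing both foliations. A leaf meets a transversal in a countable set, so we can assume that all the sides lie on distinct leaves.

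Prolong each side beyond both of its endpoints until it first meets a side of the other type. This does happen, because each endpoint is interior to another rectangle of the cover. The arcs obtained satisfy the first two conditions. Each component of their complement lies in a chart, and it is a polygon all of whose angles are $\pi/2$. It is thus a rectangle.
\end{proof}

We start from a wall $\cW_0$. In each of its bricks we draw a \emph{cross}, made of a horizontal arc and a vertical arc that join opposite sides. We choose these arcs on distinct leaves, none of which carries an arc of $\cW_0$. The crosses are then pairwise disjoint. Adding them to $\cW_0$ gives a wall $\cW$, and \emph{each brick of $\cW$ has a horizontal side and a vertical side contained in a cross}.

Let $\widetilde\Sigma$ be the universal cover of $\Sigma$ and let $\widetilde\cW$ be the lift of $\cW$. Let $\xi$ and $\eta$ be vector fields on $\widetilde\Sigma$ that direct the lifts of $\cH$ and $\cV$, of unit length for a metric lifted from $\Sigma$. For $\gamma\in\pi_1(\Sigma)$ we have $\gamma_*\xi=\sigma_1(\gamma)\xi$ and $\gamma_*\eta=\sigma_2(\gamma)\eta$, with $\sigma_i(\gamma)=\pm1$. We put
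$$\delta(\gamma)=\mathrm{diag}\big(1,\ \sigma_1(\gamma),\ \sigma_2(\gamma),\ \sigma_1(\gamma)\sigma_2(\gamma)\big).$$

\begin{defi}
\emph{Phases} for $\cW$ are two maps $a$ and $b$ from an invariant neighborhood of $\widetilde\cW$ to $\R/2\pi\Z$ with the following properties.
\begin{enumerate}
\item We have $\xi a>0$, $\eta b>0$ and $\eta a=\xi b=0$.
\item The map $a$ vanishes on the vertical arcs and increases by $2\pi$ along each horizontal edge. The map $b$ has the symmetric property.
\item We have $a\circ\gamma=\sigma_1(\gamma)a$ and $b\circ\gamma=\sigma_2(\gamma)b$ for every $\gamma\in\pi_1(\Sigma)$.
\end{enumerate}
\end{defi}

Phases exist. Near each vertical arc, choose for $a$ a first integral of $\cV$ that vanishes on the arc and increases along $\xi$. Near a horizontal edge, a first integral of $\cV$ is determined by its restriction to the edge. It is therefore enough to join the two germs given at its ends by an increasing function of total variation $2\pi$. These choices can be made equivariantly, since $\pi_1(\Sigma)$ permutes arcs and edges freely. The construction of $b$ is the same.

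\begin{prop}\label{twisted}
Let $a,b$ be phases for $\cW$. There is a neighborhood $\Omega$ of $\cW$ with the following property. For every large $N$ there is a saddle map $Y_N:\widetilde\Sigma\to\R^4\smallsetminus\{0\}$ such that $Y_N\circ\gamma=\delta(\gamma)Y_N$ for all $\gamma$, and $Y_N=Q(Na,Nb)$ over $\Omega$.
\end{prop}

\begin{proof}
By \eqref{sym}, the map $Q(Na,Nb)$ has the required equivariance. We apply Proposition \ref{fill} to one lift of each brick and extend equivariantly.
\end{proof}

\begin{lem}\label{move}
Let $(\cH_N,\cV_N)$ be pairs of transverse foliations of $\Sigma$ whose directions converge to those of $(\cH,\cV)$, uniformly near $\cW$. For large $N$ there are diffeomorphisms $\varphi_N$ of $\Sigma$, isotopic to the identity, such that $\varphi_N^*(\cH_N,\cV_N)=(\cH,\cV)$ near $\cW$. Moreover, the image under $\varphi_N$ of each arc of $\cW$ converges to this arc in the Hausdorff sense.
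\end{lem}

\begin{proof}
Prolong the arcs of $\cW$ slightly, without creating new intersections. The leaf of $\cH_N$, or of $\cV_N$, through the midpoint of such an arc contains an arc that converges to it in the $C^1$ topology. For large $N$ the new arcs meet in the same pattern as the old ones. After cutting off their free ends, they form a graph $\cW_N$ which is isotopic to $\cW$, edge by edge.

Construct phases $a',b'$ for $\cW_N$ and $(\cH_N,\cV_N)$ as above, with directing vector fields close to $\xi$ and $\eta$. Once lifted to $\R^2$, the map $(a,b)$ identifies a neighborhood of each edge with a neighborhood of a coordinate segment of length $2\pi$, and so does $(a',b')$. Hence there is a unique germ of diffeomorphism $\varphi_N$ along $\cW$ that sends each edge to the corresponding edge and satisfies $(a',b')\circ\varphi_N=(a,b)$. It sends $(\cH,\cV)$ to $(\cH_N,\cV_N)$.

The complementary regions are discs, so this germ extends to a diffeomorphism of $\Sigma$. The extension is homotopic to the identity, hence isotopic to it \cite{Eps}.
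\end{proof}

\section{The results}\label{sect_res}

\subsection{Immersions with prescribed foliations}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Sigma$ is connected, and we keep the notation of section \ref{sect_wall}. Let $f_0:\Sigma\to M$ be an immersion. It lifts to a map $F_0:\widetilde\Sigma\to S^3$ which is equivariant under a homomorphism $\rho:\pi_1(\Sigma)\to\SO(4)$. The \emph{frame} of such an equivariant immersion $F$ is the matrix $(F,dF(\xi),dF(\eta),n)$, where $n$ is the unit normal that makes the determinant positive. The frame $G_0:\widetilde\Sigma\to\GL_4^+(\R)$ of $F_0$ satisfies
\begin{equation}\label{equiv}
G_0\circ\gamma=\rho(\gamma)\,G_0\,\delta(\gamma).
\end{equation}

By the Smale--Hirsch theorem \cite{Hir}, two immersions of $\Sigma$ into $M$ are regularly homotopic if their differentials are homotopic among fiberwise injective bundle maps. This is the case if their frames are homotopic among maps satisfying \eqref{equiv}. Since $\pi_2(\GL_4^+(\R))=0$, it is enough to find such a homotopy over $\widetilde\cW$.

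\medskip
\noindent\emph{Step 1: a saddle immersion.}
Let $\Omega$ and $Y_N$ be given by Proposition \ref{twisted}. Shrinking $\Omega$, we assume that the phases are defined over its closure. For each brick $P$ of $\cW_0$, consider the union of the cross of $P$ and of $P\smallsetminus\Omega$. These compact sets lie in the interiors of pairwise disjoint discs. Compose $G_0$ with the lift of a smooth self-map of $\Sigma$, homotopic to the identity, that collapses each of these discs to a point. We obtain a map $G$, equivariantly homotopic to $G_0$, which is locally constant near the crosses and near the complement of $\Omega$. It does not depend on $N$.

Put $F_N=G\,Y_N$. Since $\delta(\gamma)^2$ is the identity, $F_N$ is $\rho$-equivariant. It is saddle wherever $G$ is locally constant. Over $\Omega$ we use the local coordinates $s=Na$ and $t=Nb$. There $F_N=G\,Q(s,t)$, and the first and second derivatives of $G$ are $O(1/N)$. Thus
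$$h_{F_N}=2\det G\;ds\,dt+O(1/N).$$
For large $N$, the map $F_N/|F_N|$ therefore induces a saddle immersion $f_N:\Sigma\to M$. Its asymptotic foliations $\cH_N$ and $\cV_N$, suitably labelled, have directions that converge uniformly on $\Omega$ to those of $\cH$ and $\cV$.

The same estimate shows that, over $\widetilde\cW$, the frame of $f_N$ is equivariantly homotopic to $G\,\Theta(Na,Nb)$. The factor $\Theta(Na,Nb)$ is the identity at the vertices. Along each edge it is a contractible loop, by Fact \ref{loop}. Contracting these loops equivariantly, we see that $f_N$ is regularly homotopic to $f_0$.

\medskip
\noindent\emph{Step 2: the foliations near the wall.}
Fix a large $N$ and let $f=f_N\circ\varphi_N$, with $\varphi_N$ given by Lemma \ref{move}. This saddle immersion is regularly homotopic to $f_0$, and its asymptotic foliations agree with $\cH$ and $\cV$ near $\cW$.

Moreover $\varphi_N$ sends each cross into the open subset of $\Omega$ where $G$ is locally constant. So, near a cross, a lift of $f$ is given in homogeneous coordinates by $g\,Q(\hat a,\hat b)$. Here $g\in\GL_4(\R)$ is constant, and $\hat a$ and $\hat b$ are first integrals of $\cV$ and $\cH$ without critical points.

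\medskip
\noindent\emph{Step 3: the foliations inside the bricks.}
Identify a brick of $\cW$ with $\Pi=[0,1]^2$, so that its left and bottom sides lie on a cross. A lift of $f|_\Pi$ is a patch. Let $\chi$ and $\chi'$ be its horizontal and vertical holonomies. Choose $\varepsilon>0$ so small that both are supported in $]\varepsilon,1-\varepsilon[$, and that the patch has the form $g\,Q(\hat a(u),\hat b(v))$ near $([0,\varepsilon]\times[0,1])\cup([0,1]\times[0,\varepsilon])$.

We apply Proposition \ref{holo} twice, in the coordinates $(\hat a,\hat b)$. In $[0,\varepsilon]\times[\varepsilon,1-\varepsilon]$ we insert a patch with horizontal holonomy $\chi^{-1}$ and trivial vertical holonomy. In $[\varepsilon,1-\varepsilon]\times[0,\varepsilon]$ we insert a patch with vertical holonomy $\chi'^{-1}$ and trivial horizontal holonomy. These two rectangles have disjoint interiors.

A horizontal leaf that enters $\Pi$ at a height $v\in\,]\varepsilon,1-\varepsilon[$ leaves the first rectangle at the height $\chi^{-1}(v)$. It then follows a leaf of the old foliation, which avoids the second rectangle, and it leaves $\Pi$ at the height $v$. The other horizontal leaves also leave at the height at which they entered. The same holds for the vertical leaves. So the new patch has trivial holonomies.

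By Fact \ref{straight}, after a reparametrization that is the identity near $\partial\Pi$, its asymptotic foliations are $\cH$ and $\cV$. We do this in every brick. The resulting saddle immersion has the prescribed asymptotic foliations on all of $\Sigma$. It agrees with $f$ near $\cW$, so it is regularly homotopic to $f_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlor}]
On an orientable surface, the lightlike directions of a Lorentzian metric form two transverse foliations. Theorem \ref{main} gives an immersion whose second fundamental form has the same lightlike directions. The two forms then differ by a nowhere vanishing factor, which is positive for one of the two choices of unit normal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcomp}]
A line field on $T=\R^2/\Z^2$ is a map from $T$ to $\R/\pi\Z$, and so has a class in $H^1(T,\Z)$. Two transverse line fields have the same class. The divisibility of the class of the asymptotic foliations is therefore constant along a path of saddle immersions. It is also invariant under reparametrization, because every diffeomorphism of $T$ is isotopic to a linear one.

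For $k\geq1$, let $\cH_k$ be tangent to $\cos(\pi kx)\partial_x+\sin(\pi kx)\partial_y$ and let $\cV_k$ be the orthogonal foliation. Their class has divisibility $k$. By Theorem \ref{main}, each pair $(\cH_k,\cV_k)$ is realized in each regular homotopy class.
\end{proof}

\subsection{Embedded tori}

\begin{proof}[Proof of Theorem \ref{embedded}]
The hyperboloid is the image of $(\R/\pi\Z)^2$ under $Q$. By the fragmentation lemma and the proof of Proposition \ref{holo}, the diffeomorphism $\chi$ of $\R/\pi\Z$ is a finite product of diffeomorphisms given by Lemma \ref{elem} and of their inverses, read in various projective charts. We insert the corresponding patches, in the right order, in pairwise disjoint columns that avoid the leaf $\{a=0\}$. The vertical leaves remain closed, and the return map of the horizontal foliation to $\{a=0\}$ is $\chi$.

In a suitable affine chart, each of these patches is the graph of $xy+w(x,y)$, with $w$ compactly supported. It therefore does not meet the rest of the hyperboloid. The affine map $(x,y,z)\mapsto(\lambda x,y,\lambda z)$ preserves the hyperboloid. It replaces $w$ by $\lambda w(x/\lambda,y)$ and does not change the holonomies. When $\lambda\to0$, the modified pieces shrink to pairwise disjoint segments of rulings. For small $\lambda$ the surface is thus embedded, and it is as close to the hyperboloid as we wish.
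\end{proof}

\begin{examples}\leavevmode
\begin{itemize}
\item The Clifton--Pohl torus is the quotient of $\big(\R^2\smallsetminus\{0\},\frac{2\,dx\,dy}{x^2+y^2}\big)$ by the homothety of ratio $2$. Its lightlike foliations are unions of Reeb components. By Corollary \ref{corlor}, they are the asymptotic foliations of a saddle torus of $S^3$. The invariant used for Corollary \ref{corcomp} shows that this torus cannot be deformed, through saddle immersions, to a flat torus or to a minimal one.
\item Theorem \ref{embedded} provides embedded saddle tori whose closed horizontal asymptotic lines meet a vertical one in any prescribed closed set. It also provides tori whose return map is any smooth circle diffeomorphism that is topologically, but not smoothly, conjugate to an irrational rotation.
\end{itemize}
\end{examples}

\begin{rema}
Theorem \ref{main} is an existence statement. We do not know whether two saddle immersions that are regularly homotopic and have homotopic pairs of asymptotic foliations can always be joined through saddle immersions.
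\end{rema}

\begin{thebibliography}{99}
\bibitem{Arn} V.\,I. Arnold, \emph{The branched covering $\mathbb CP^2\to S^4$, hyperbolicity and projective topology}, Siberian Math. J. 29 (1988), 717--726.
\bibitem{Ban} A. Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.
\bibitem{BS} A.\,I. Bobenko, Yu.\,B. Suris, \emph{Discrete differential geometry: integrable structure}, Grad. Stud. Math. 98, AMS, 2008.
\bibitem{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the h-principle}, Grad. Stud. Math. 48, AMS, 2002.
\bibitem{Eps} D.\,B.\,A. Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.
\bibitem{GS} R. Garcia, J. Sotomayor, \emph{Tori embedded in $S^3$ with dense asymptotic lines}, arXiv:0810.2024.
\bibitem{GK} M. Ghomi, M. Kossowski, \emph{h-principles for hypersurfaces with prescribed principal curvatures and directions}, Tohoku Math. J. 58 (2006), 393--402.
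\bibitem{GR} M. Ghomi, M. Raffaelli, \emph{Topology of closed asymptotic curves on negatively curved surfaces}, arXiv:2412.19266.
\bibitem{Hir} M.\,W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.
\bibitem{KN} A. Khovanskii, D. Novikov, \emph{On affine hypersurfaces with everywhere nondegenerate second quadratic form}, Mosc. Math. J. 6 (2006), 135--152.
\bibitem{Kit} Y. Kitagawa, \emph{Periodicity of the asymptotic curves on flat tori in $S^3$}, J. Math. Soc. Japan 40 (1988), 457--476.
\bibitem{Law} H.\,B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.
\bibitem{Lit} J.\,A. Little, \emph{Nondegenerate homotopies of curves on the unit $2$-sphere}, J. Differential Geom. 4 (1970), 339--348.
\bibitem{Thu} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974), 304--307.
\end{thebibliography}

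\end{document}
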